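\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand\KK{{\mathbb K}}
\newcommand\PP{{\mathbb P}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\calR{\mathcal{R}}
\newcommand\calF{\mathcal{F}}
\newcommand\calN{\mathcal{N}}
\newcommand\frakm{\mathfrak{m}}
\newcommand\rme{\mathrm{e}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\reltype}{reltype}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}

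\begin{document}

\title[On the degree bound problem]{On the degree bound problem for the equations of Artinian almost complete intersection ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{AMS 2020 {\em Mathematics Subject Classification}. 13A30, 13D02, 13P10, 14Q20}

\begin{abstract}
We show that the syzygies of an arbitrary matrix of linear forms occur inside the defining ideal of the Rees algebra of an Artinian almost complete intersection, generated by the $\delta$-th powers of the variables and one more form of degree $\delta$. It follows that, in $m$ variables and for large even $\delta$, the worst relation type of such an ideal is $\delta^{2^{\Theta(m)}}$, although the implicit equation has degree at most $\delta^{m-1}$. The number of defining equations can be doubly exponential too.
\end{abstract}

\maketitle

\section{Introduction}

Consider the ring $R=\KK[T_1,\dots,T_m]$, where $m\ge 2$ and $\KK$ is a field of characteristic other than two, together with an Artinian almost complete intersection $I\subset R$ generated by forms of a single degree $\delta\ge 2$. When $I$ is a monomial ideal, Vasconcelos \cite[Conjecture 4.15]{HSV13} predicted that its Rees algebra is almost Cohen--Macaulay. After the partial results in \cite{BST}, \cite{CD} and \cite{ST}, this was proved by Lin and Shen \cite{LS}. They also showed that the equations of the Rees algebra then have degree at most $\delta$, and they pointed to the problem of bounding these degrees without restricting to special cases \cite[Section 4]{LS}. In this paper we determine the order of growth of the best possible bound, and find that it is doubly exponential in $m$.

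To be precise, write $I=\langle f_1,\dots,f_m,f\rangle$ and present the Rees algebra $\calR(I)=R[IZ]$ as
\[
0\to L\to S=R[X_1,\dots,X_m,W]\to \calR(I)\to 0,\qquad X_i\mapsto f_iZ,\quad W\mapsto fZ.
\]
The \emph{defining ideal} $L$ is bigraded, with $\deg T_i=(1,0)$ and $\deg X_i=\deg W=(0,1)$. The \emph{relation type} $\reltype(I)$ is the largest second degree of a minimal generator of $L$. We write $\nu(-)$ for the minimal number of generators. The generators of $I$ parameterize a hypersurface in $\PP^m$, and the elements of $L$ are the moving hypersurfaces that follow this parameterization. Describing them is a basic problem of elimination theory and geometric modeling; see \cite{BCS}, \cite{Cox}, \cite{HSV12} and \cite{KPU}. For monomial ideals, an algorithm that produces minimal generators is now available in \cite{Mon}.

There are good reasons to expect $L$ to be tame. The symmetric algebra $\Sym(I)$ is Cohen--Macaulay, and its torsion is killed by $\frakm^{(m-1)(\delta-1)}$, where $\frakm=\langle T_1,\dots,T_m\rangle$; see \cite{HSV12}. The implicit equation, which generates the part of $L$ free of the $T_i$, has degree at most $\delta^{m-1}$. Moreover, if $\calR(I)$ is almost Cohen--Macaulay, then the relation type is one more than the reduction number by \cite[Corollary 3.9]{HSV13}, so that it equals the degree of the implicit equation.

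We show that $L$ is nevertheless as complicated as an arbitrary syzygy module. For this it is enough to keep the shape of the monomial ideals in \cite{LS} and to let the last generator be a polynomial:
\begin{equation}\label{eqn:I}
I=\langle T_1^\delta,T_2^\delta,\dots,T_m^\delta,f\rangle,\qquad \deg f=\delta .
\end{equation}
Given any matrix $\varphi$ of linear forms in $s$ variables, we construct such an ideal in $s+6$ variables for which the coefficients of certain fixed monomials, taken over all elements of $L$, are exactly the syzygies of $\varphi$. The degree $\delta$ is linear in the size of $\varphi$ when $s$ is fixed. Let $\Delta(m,\delta)$ be the largest relation type of an Artinian almost complete intersection generated in degree $\delta$ in $m$ variables. For $m\ge 8$ and all large even $\delta$ we deduce
\[
c_m\,\delta^{\,2^{\lfloor m/2\rfloor-4}}\ \le\ \Delta(m,\delta)\ \le\ 2\,\delta^{\,m2^{m+1}},
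\]
with an explicit constant $c_m>0$. A similar lower bound holds for $\nu(L)$. Doubly exponential growth in $m$ also occurs in the fixed degree $\delta=10$. If the characteristic does not divide $\delta$, all these examples define birational parameterizations.

Doubly exponential syzygies go back to Mayr and Meyer \cite{MM} and to Bayer and Stillman \cite{BS}. The work closest in spirit to ours is that of McCullough and Peeva \cite{MP}, who move the syzygies of an arbitrary ideal into the equations of a Rees-like algebra; see also \cite{CCMPV} for examples using ordinary Rees algebras. In the Rees-like construction the large degrees come from the syzygies of the ideal one starts with. This source is not available here, because the syzygies of an Artinian ideal generated in degree $\delta$ have degree at most $m\delta$. Instead, we store the matrix $\varphi$ in the square of $f$.

The construction occupies Section 2. In Section 3 we supply matrices of linear forms with large syzygies, prove the upper bound, and collect the results in Theorem \ref{thm:main}. The matrices come from the repeated squaring device of Lipton \cite{Lip} and of \cite{MM}, in a version that uses two variables per squaring, the rate first achieved by Yap \cite{Yap}. The last section draws consequences for parameterizations, regularity and multiplicity.

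\section{Syzygies inside the defining ideal}

In this section we fix an $a\times b$ matrix $\varphi=(\varphi_{ij})$ of linear forms in $P_0:=\KK[X_1,\dots,X_s]$, say $\varphi_{ij}=\sum_l\varphi_{ijl}X_l$, and build an ideal \eqref{eqn:I} from it. We regard $\varphi$ as a map $P_0^b\to P_0^a$. Let $D(\varphi)$ be the least integer $D\ge 0$ such that $\ker\varphi$ is generated by vectors whose entries have degree at most $D$. For each $j$, we also fix a set $\Lambda_j\subseteq\{1,\dots,s\}$ which contains every $l$ such that $X_l$ occurs in the $j$-th column.

The rows, the columns and the variables of $\varphi$ will be marked by monomials in auxiliary variables $\xi_1,\dots,\xi_\kappa$ and $u_1,\dots,u_\lambda$.

\begin{Definition}\label{def:label}
Let $e,e'\ge 1$. A \emph{labelling} of $\varphi$ of type $(e,e')$ consists of
\begin{itemize}
\item monomials $p_l$ $(1\le l\le s)$ and $q_{lj}$ $(1\le j\le b,\ l\in\Lambda_j)$ of degree $e$ in the $\xi$'s,
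\item distinct monomials $g_1,\dots,g_b$ of degree $2e$ in the $\xi$'s, and
\item monomials $v_0,v_1,\dots,v_a$ of degree $e'$ in the $u$'s,
\end{itemize}
subject to the following conditions.
\begin{enumerate}[(i)]
\item\label{L1} The product of two members of the family formed by the $p$'s and the $q$'s, repetition allowed, equals $g_j$ exactly when these members are $p_l$ and $q_{lj}$ for some $l\in\Lambda_j$.
\item\label{L2} For $1\le i\le a$, we have $v_{i'}v_{i''}=v_0v_i$ only when $\{i',i''\}=\{0,i\}$.
\item\label{L3} The monomial $u_1^{2e'-1}$ divides none of $v_0v_1,\dots,v_0v_a$.
\end{enumerate}
\end{Definition}

We will need two labellings, one with few variables and one with small degrees.

\begin{Lemma}\label{lem:labels}
\begin{enumerate}[\upshape(a)]
\item For every $e'\ge 2a$, the matrix $\varphi$ has a labelling of type $(2bs,e')$ with $\kappa=\lambda=2$.
\item If every $\Lambda_j$ has two elements, then $\varphi$ has a labelling of type $(2,1)$ with $\kappa=s+b+1$ and any $\lambda\ge a+2$.
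\end{enumerate}
\end{Lemma}

\begin{proof}
(a) For an integer $c$ with $|c|\le bs$, write $[c]:=\xi_1^{bs+c}\xi_2^{bs-c}$. Put
\[
p_l=[bl],\qquad q_{lj}=[j-bl],\qquad g_j=[0][j].
\]
Then $[c][c']=g_j$ if and only if $c+c'=j$. For two $p$'s this sum is at least $2b>j$, and for two $q$'s it is at most $0$. For $p_l$ and $q_{l'j'}$ the equation reads $b(l-l')=j-j'$. As $|j-j'|<b$, it holds if and only if $l=l'$ and $j=j'$. This gives \ref{L1}.

Next put $v_0=u_2^{e'}$ and $v_i=u_1^{a+i}u_2^{e'-a-i}$ for $i\ge1$. The exponent of $u_1$ in $v_0v_i$ is $a+i\le 2a<2e'-1$, which gives \ref{L3}. It is $0$ in $v_0^2$, and it exceeds $2a$ in $v_{i'}v_{i''}$ when $i',i''\ge 1$. This gives \ref{L2}.

(b) Call the first set of variables $\xi,\xi_1,\dots,\xi_s,\eta_1,\dots,\eta_b$. Put $p_l=\xi\xi_l$, and for $\Lambda_j=\{l,l'\}$ put
\[
q_{lj}=\eta_j\xi_{l'},\qquad q_{l'j}=\eta_j\xi_l,\qquad g_j=\xi\eta_j\xi_l\xi_{l'}.
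\]
If a product of two members equals $g_j$, then the exponents of $\xi$ and $\eta_j$ show that one member is a $p$ and the other is $q_{lj}$ or $q_{l'j}$. The second member determines the first, so \ref{L1} holds. Finally, take $v_i=u_{i+2}$ for $0\le i\le a$.
\end{proof}

Now fix a labelling of type $(e,e')$, and set
\[
h:=2e+e',\qquad \delta:=2h,\qquad m:=s+2\kappa+\lambda .
\]
We give the variables $T_{s+1},\dots,T_m$ of $R$ the second names $y_1,y_1',\dots,y_\kappa,y_\kappa',u_1,\dots,u_\lambda$, and we view the labels as monomials of $R$ by substituting
\[
\xi_k=y_ky_k'\qquad (1\le k\le\kappa).
\]
Thus $p_l$ and $q_{lj}$ have degree $2e$ in $R$. Define $f:=f'+f''$, where
\begin{equation}\label{eqn:f}
f':=\sum_{l=1}^s T_l^h\,p_lv_0+\frac12\sum_{i=1}^a\sum_{j=1}^b\sum_{l\in\Lambda_j}\varphi_{ijl}\,T_l^h\,q_{lj}v_i,
\qquad
f'':=p_1^2u_1^{2e'-1}(T_1+\cdots+T_m).
\end{equation}
Both are forms of degree $\delta$. The summand $f''$ is there only to make the parameterization birational in Section 4. By \ref{L3}, no monomial of $f''$ occurs in $f'$. Let $J:=\langle T_1^\delta,\dots,T_m^\delta\rangle$ and $I:=J+\langle f\rangle$. Since $f\notin J$, this is an Artinian almost complete intersection of the shape \eqref{eqn:I}.

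The columns and the rows of $\varphi$ are represented by the monomials
\[
\mu_j:=\frac{(\xi_1\cdots\xi_\kappa)^{\delta-1}}{g_j}\quad(1\le j\le b)\qquad\text{and}\qquad
\rho_i:=(\xi_1\cdots\xi_\kappa)^{\delta-1}v_0v_i\quad(1\le i\le a).
\]
They are pairwise distinct, they do not involve $T_1,\dots,T_s$, and all their exponents are less than $\delta$. The $\mu_j$ have the common degree $k_0:=2\kappa(\delta-1)-4e$, and the $\rho_i$ have degree $k_0+\delta$.

\begin{Proposition}\label{prop:square}
\begin{enumerate}[\upshape(a)]
\item For $1\le j\le b$, we have
\[
\mu_jf^2\equiv\sum_{i=1}^a\varphi_{ij}(T_1^\delta,\dots,T_s^\delta)\,\rho_i \pmod{J^2}.
\]
\item Let $\omega\in R$ be a monomial of degree $k_0$ and let $k\ge 0$. If a monomial of the form $(T_1^{\gamma_1}\cdots T_s^{\gamma_s})^\delta\rho_i$ occurs in $\omega f^k$, then $k=2$ and $\omega\in\{\mu_1,\dots,\mu_b\}$.
\end{enumerate}
\end{Proposition}

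\begin{proof}
(a) Let $g\ne g_j$ be a monomial of degree $2e$ in the $\xi$'s. Some $\xi_k$ has a larger exponent in $g$ than in $g_j$. Hence $\mu_jg$ is divisible by $\xi_k^\delta=y_k^\delta(y_k')^\delta$, and so $\mu_jg\in J^2$. By \ref{L1}, this applies to $g=p_1^2$, whence $\mu_jf''\in J^2$. It also applies to all products in the expansion of $(f')^2$ except those of a term containing $p_l$ with a term containing $q_{lj}$. Each of the latter appears twice. Therefore, modulo $J^2$,
\[
\mu_jf^2\equiv \sum_{i}\sum_{l\in\Lambda_j}\varphi_{ijl}\,T_l^{2h}\,\mu_jg_jv_0v_i=\sum_i\sum_l\varphi_{ijl}T_l^\delta\rho_i .
\]

(b) The monomial in question is the product of $\omega$ with $k$ of the monomials displayed in \eqref{eqn:f}. By \ref{L3}, none of them comes from $f''$. Comparing degrees in the $u$'s, we get $ke'\le 2e'$. Comparing degrees in $T_{s+1},\dots,T_m$, we get $k_0+2h\le k_0+kh$. Hence $k=2$. Both inequalities are then equalities, so $\omega$ involves only the $y$'s and the $y'$'s. By \ref{L2}, the two monomials from $f'$ are $T_l^hp_lv_0$ and $T_{l'}^hq_{l'j}v_i$ for some $l,l',j$. Since $T_l^hT_{l'}^h$ has to be the $\delta$-th power of a monomial, $l=l'$. Consequently $\omega=(\xi_1\cdots\xi_\kappa)^{\delta-1}/(p_lq_{lj})=\mu_j$.
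\end{proof}

Let $P:=\KK[X_1,\dots,X_m]$. It acts on $R$ through $X_i\mapsto T_i^\delta$, and on $P_0$-modules through $P_0=P/\langle X_{s+1},\dots,X_m\rangle$. Every $F\in S$ is a polynomial in $T_1,\dots,T_m,W$ with coefficients in $P$. We define a $P$-linear map
\[
\theta:S\longrightarrow P_0^b
\]
by letting the $j$-th entry of $\theta(F)$ be the image in $P_0$ of the coefficient of $\mu_jW^2$ in $F$. We also consider the strand
\[
N:=\bigoplus_{t\ge0}(I^t)_{k_0+\delta t}
\]
of the Rees algebra. It is a finitely generated $P$-module, graded by $t$.

\begin{Theorem}\label{thm:embed}
With the notation above, the following statements hold.
\begin{enumerate}[\upshape(a)]
\item $\theta(L)=\ker\varphi$.
\item $\reltype(I)\ge D(\varphi)$ and $\nu(L)\ge \nu(\ker\varphi)/(3\delta^{2\kappa})$.
\item The graded $P_0$-module $(\im\varphi)(-1)$ is a direct summand of $N$, and the graded Betti numbers satisfy $\beta^P_{i,t+1}(N)\ge\beta^{P_0}_{i,t}(\im\varphi)$ for all $i$ and $t$.
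\end{enumerate}
\end{Theorem}

\begin{proof}
Let $\Psi:S\to R$ be the $R$-algebra map with $X_i\mapsto T_i^\delta$ and $W\mapsto f$. A bihomogeneous element of $S$ lies in $L$ if and only if $\Psi$ kills it. Let $\eps_1,\dots,\eps_a$ be the standard basis of $P_0^a$. Define a $\KK$-linear map $\pi:R\to P_0^a$ by
\[
(T_1^{\gamma_1}\cdots T_s^{\gamma_s})^\delta\rho_i\longmapsto X_1^{\gamma_1}\cdots X_s^{\gamma_s}\eps_i,
\]
and by sending all other monomials to zero. The $\rho_i$ are free of $T_1,\dots,T_s$ and have exponents less than $\delta$, so $\pi$ is $P$-linear. Let $\iota:P_0^a\to R$ be the $P_0$-linear map with $\iota(\eps_i)=\rho_i$. Then $\pi\iota$ is the identity.

(a) Let $\varphi_j$ be the $j$-th column of $\varphi$. The part of $J^2$ of degree $k_0+2\delta$ is spanned by the products $T_i^\delta T_{i'}^\delta\omega$ with $\omega\in R_{k_0}$. Hence Proposition \ref{prop:square}(a) provides $G_j\in S$ of bidegree $(k_0,2)$ such that
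\begin{equation}\label{eqn:G}
G_j-\mu_jW^2\ \text{does not involve $W$}\qquad\text{and}\qquad \Psi(G_j)=\iota(\varphi_j).
\end{equation}
By Proposition \ref{prop:square}(b), if $\omega$ is a monomial of degree $k_0$, then $\pi(\omega f^k)=0$ unless $\omega f^k$ is one of the products $\mu_jf^2$. Applying $\pi$ to \eqref{eqn:G} now gives $\pi(\mu_jf^2)=\varphi_j$. Thus
\begin{equation}\label{eqn:key}
\pi(\Psi(F))=\varphi(\theta(F))\qquad\text{for every $F\in S$ of first degree $k_0$.}
\end{equation}
Since $\theta$ vanishes in all other first degrees, $\theta(L)\subseteq\ker\varphi$. Conversely, let $H=(H_1,\dots,H_b)\in\ker\varphi$ be homogeneous, and put $F=\sum_jH_jG_j$. By \eqref{eqn:G}, we have $\Psi(F)=\iota(\varphi(H))=0$ and $\theta(F)=H$.

(b) Take a minimal bihomogeneous generating set of $L$. As a $P$-module, $L$ is generated by the products $\omega W^kG$, where $G$ belongs to this set and $\omega\in R$ is a monomial. By (a), their images under $\theta$ generate $\ker\varphi$. Such an image vanishes unless $k\le 2$ and $\omega$ divides some $\mu_j$. This leaves at most $3\delta^{2\kappa}$ products for each $G$. If $G$ has second degree $t$, then the entries of a nonzero $\theta(\omega W^kG)$ have degree $t+k-2\le t$. Both inequalities follow.

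(c) We have $\pi(N)\subseteq\im\varphi$ by \eqref{eqn:key} and $\iota(\im\varphi)\subseteq N$ by \eqref{eqn:G}. As $\iota$ raises degrees by one, the first assertion holds. Put $M=(\im\varphi)(-1)$. The maps $\iota$ and $\pi$ induce
\[
\Tor_i^{P_0}(M,\KK)\to\Tor_i^{P_0}(N,\KK)\to\Tor_i^{P}(N,\KK)\to\Tor_i^{P}(M,\KK),
\]
and the composite is the natural map. The variables $X_{s+1},\dots,X_m$ kill $M$, so the Koszul complex of $X_1,\dots,X_s$ on $M$ is a direct summand of that of $X_1,\dots,X_m$. Hence the composite is injective, and so is the map into $\Tor_i^P(N,\KK)$.
\end{proof}

\section{The degree bound problem}

By Theorem \ref{thm:embed}, lower bounds for the equations of Rees algebras will follow from lower bounds for the syzygies of linear matrices. We produce such matrices first, and turn to the upper bound afterwards.

One observation will be used throughout. Let $\psi$ be a matrix whose entries are polynomials of degree at most one, and let $\varphi$ be the matrix of linear forms obtained by homogenizing the entries with one new variable. Every vector in $\ker\psi$ can be homogenized to a vector in $\ker\varphi$. Therefore, setting the new variable equal to $1$ turns a generating set of $\ker\varphi$ into a generating set of $\ker\psi$, without raising degrees.

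The first source of matrices is Higman's linearization trick.

\begin{Lemma}\label{lem:linearize}
Let $F_1,\dots,F_r$ be polynomials of degree at most $d$ in $s-1\ge1$ variables, having $w$ terms altogether. Then there is a matrix $\varphi$ of linear forms in $s$ variables, with at most $wd+1$ rows and $wd+r$ columns, such that each column involves at most two variables, and such that dehomogenizing and deleting some coordinates maps $\ker\varphi$ onto the module of syzygies of $F_1,\dots,F_r$.
\end{Lemma}

\begin{proof}
Choose a set $V$ of at most $wd+1$ monomials which contains $1$ and the monomials of all the $F_k$, and in which every $\omega\ne1$ has the form $x\omega'$ with $x$ a variable and $\omega'\in V$. In the free module with basis $(\eps_\omega)_{\omega\in V}$, choose one column $\eps_\omega-x\eps_{\omega'}$ for each $\omega\ne 1$. These columns generate the kernel of the map $\eps_\omega\mapsto\omega$. For each $F_k=\sum c_\omega\omega$, add the column $\sum c_\omega\eps_\omega$. The kernel of the resulting matrix projects onto the syzygies of $F_1,\dots,F_r$, and it remains to homogenize.
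\end{proof}

In particular, the syzygies of any finite family of polynomials in $s-1$ variables can be read off from the defining ideal of an ideal \eqref{eqn:I} in $s+6$ variables.

The second source is designed to use few variables. By a \emph{network} we mean a finite set of vertices $v$, indexing a basis $(\eps_v)$ of a free module over a polynomial ring, together with finitely many binomials $x\eps_v-x'\eps_{v'}$, where each of $x$ and $x'$ is $1$ or a variable. A \emph{term at $v$} is a product $\omega\eps_v$ with $\omega$ a monomial. A \emph{move} replaces $\omega x\eps_v$ by $\omega x'\eps_{v'}$, or conversely, for one of the binomials. Two terms are \emph{linked}, written $\sim$, if a sequence of moves leads from one to the other. A linear combination of terms lies in the submodule generated by the binomials if and only if its coefficients add up to zero on each class of linked terms.

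Fix $d\ge2$ and put $E_n:=d^{2^n}$. For a variable $C$, we define networks $\calN_n(C)$ with a start vertex $\sigma$ and an end vertex $\tau$. They involve $C$ and $2n$ further variables $A_1,B_1,\dots,A_n,B_n$.
\begin{itemize}
\item The network $\calN_0(C)$ has vertices $\sigma=w_0,w_1,\dots,w_d=\tau$ and binomials $\eps_{w_{i-1}}-C\eps_{w_i}$ for $1\le i\le d$.
\item For $n\ge1$, the network $\calN_n(C)$ has four \emph{main} vertices $\sigma,\tau,o,o'$. It consists of the binomial $A_n\eps_o-B_n\eps_{o'}$, a copy of $\calN_{n-1}(A_n)$ from $\sigma$ to $o$, a copy of $\calN_{n-1}(B_n)$ from $\tau$ to $o$, and a copy of $\calN_{n-1}(C)$ from $o'$ to $o$. The three copies share the variables $A_1,B_1,\dots,A_{n-1},B_{n-1}$, but have no vertex in common other than $o$.
\end{itemize}
By induction, $\calN_n(C)$ is connected and has $3^nd+(3^n-1)/2\le 2\cdot3^nd-2$ binomials.

\begin{Lemma}\label{lem:network}
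Let $\omega$ be a monomial that involves none of $A_1,B_1,\dots,A_n,B_n$. It may involve $C$ and variables foreign to $\calN_n(C)$.
\begin{enumerate}[\upshape(a)]
\item The terms at $\sigma$ or $\tau$ that are linked to $\omega\eps_\sigma$ are exactly $\omega\eps_\sigma$ and $\omega C^{E_n}\eps_\tau$.
\item If $C^{E_n}\nmid\omega$, then $\omega\eps_\tau$ is linked to no other term at $\sigma$ or $\tau$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The case $n=0$ is clear. Let $n\geq 1$, and abbreviate $A=A_n$, $B=B_n$ and $E=E_{n-1}$. Take a sequence of moves that begins with $\omega\eps_\sigma$ or $\omega\eps_\tau$, and cut it at its visits to the main vertices. Each piece is a single move along $A\eps_o-B\eps_{o'}$, or else it stays in one of the three copies. Applying the induction hypothesis to the pieces in turn, we see that the terms visited at main vertices never involve $A_1,B_1,\dots,A_{n-1},B_{n-1}$, and that each piece either returns to its first term or acts as a move along one of
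\begin{equation}\label{eqn:macro}
\eps_\sigma-A^E\eps_o,\qquad \eps_\tau-B^E\eps_o,\qquad \eps_{o'}-C^E\eps_o,\qquad A\eps_o-B\eps_{o'} .
\end{equation}
Conversely, all these moves can be realized. The last two give $A\eps_o\sim BC^E\eps_o$, so
\[
\eps_\sigma\sim A^E\eps_o\sim B^EC^{E^2}\eps_o\sim C^{E_n}\eps_\tau .
\]

Define the \emph{value} of a term at a main vertex by substituting $A^E,B^E,1,C^E$ for $\eps_\sigma,\eps_\tau,\eps_o,\eps_{o'}$ respectively, and then $BC^E$ for $A$. The moves \eqref{eqn:macro} preserve the value. The terms $\omega\eps_\sigma$ and $\omega\eps_\tau$ have values $\omega B^EC^{E_n}$ and $\omega B^E$. In the value of a term $\omega'\eps_\sigma$ or $\omega'\eps_\tau$, the exponent of $B$ is $E+\deg_A\omega'+\deg_B\omega'$. So if this term is linked to one of the former two, then $\omega'$ is free of $A$ and $B$, and its value is $\omega'B^EC^{E_n}$ or $\omega'B^E$ respectively. Comparing values proves (a) and (b).
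\end{proof}

\begin{Proposition}\label{prop:matrices}
Let $n\ge0$ and $d\ge2$.
\begin{enumerate}[\upshape(a)]
\item There is an $a\times b$ matrix $\varphi$ of linear forms in $2n+2$ variables with $a,b\le2\cdot3^nd$ and $D(\varphi)\ge d^{2^n}$.
\item There is an $a\times b$ matrix $\varphi$ of linear forms in $2n+7$ variables with $a,b\le5\cdot3^nd$ and $\nu(\ker\varphi)>d^{2^n}$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Given a connected network with vertices $\sigma$ and $\tau$, let $\psi$ be the matrix whose columns are its binomials followed by $\eps_\sigma$ and $\eps_\tau$, and let $\varphi$ be the homogenization of $\psi$. It has fewer rows than columns. Projecting $\ker\psi$ to the last two coordinates, we obtain the module $U$ of all pairs $(H,H')$ such that $H\eps_\sigma+H'\eps_\tau$ lies in the submodule generated by the binomials. So $U$ can be generated by $\nu(\ker\varphi)$ pairs of degree at most $D(\varphi)$. Write $E=E_n$.

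(a) Use the network $\calN_n(C)$. Let $(H,H')\in U$, and set all $A_k$ and $B_k$ equal to zero. By Lemma \ref{lem:network}, the resulting pair satisfies $H'=-C^EH$. Moreover, $(1,-C^E)\in U$. Hence every generating set of $U$ contains a pair of degree at least $E$.

(b) Take six new variables $A,B,C_1,C_2,C_1',C_2'$ and four main vertices $\sigma,\tau,o,o'$. The network consists of a copy of $\calN_n(A)$ from $\sigma$ to $o$, a copy of $\calN_n(B)$ from $\tau$ to $o$, and the three binomials
\[
A\eps_o-B\eps_{o'},\qquad C_1\eps_{o'}-C_1'\eps_o,\qquad C_2\eps_{o'}-C_2'\eps_o .
\]
The matrix $\varphi$ then has $2n+7$ variables and at most $4\cdot 3^nd+1$ columns. Let $\mathfrak a\subset\KK[C_1,C_2]$ be the ideal obtained from the first coordinates of $U$ by setting all other variables equal to zero. It suffices to show that $\mathfrak a=\langle C_1,C_2\rangle^E$, since this ideal needs $E+1$ generators.

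We have $AC_k\eps_o\sim BC_k'\eps_o$ for $k=1,2$. Hence
\[
C_1^iC_2^{E-i}\eps_\sigma\sim (C_1')^i(C_2')^{E-i}\eps_\tau\qquad(0\le i\le E),
\]
and so $\langle C_1,C_2\rangle^E\subseteq\mathfrak a$. Conversely, let $\omega$ be a monomial in $C_1,C_2$ of degree less than $E$. We claim that $\omega\eps_\sigma$ is linked to no other term at $\sigma$ or $\tau$. This will show that $\omega$ occurs in no first coordinate of $U$.

As in the proof of Lemma \ref{lem:network}, the two copies act only as moves along $\eps_\sigma-A^E\eps_o$ and $\eps_\tau-B^E\eps_o$. This time, define the value by substituting $A^E,B^E,1,A/B$ for $\eps_\sigma,\eps_\tau,\eps_o,\eps_{o'}$, and $C_kA/B$ for $C_k'$. It is preserved by all the moves, and $\omega\eps_\sigma$ has value $\omega A^E$. Suppose that $\omega'\eps_\sigma$ has the same value. The exponent of $A$ shows that $\omega'$ is free of $A,C_1',C_2'$, and then $\omega'=\omega$. Suppose that $\omega'\eps_\tau$ has the same value. The exponent of $B$ shows that $\omega'$ has degree at least $E$ in $C_1',C_2'$. Its value then has degree at least $E$ in $C_1,C_2$, which is impossible.
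\end{proof}

For the upper bound we use the classical estimate of Hermann and Seidenberg, as stated in \cite[Theorem 3.2]{Asch}: if a matrix over a polynomial ring in $m$ variables over a field has $r$ rows and entries of degree at most $d$, then its kernel is generated by vectors of degree at most $(2rd)^{2^m}$.

\begin{Proposition}\label{prop:upper}
Every Artinian almost complete intersection $I\subset R$ generated by forms of degree $\delta\ge2$ satisfies $\reltype(I)\le2\delta^{m2^{m+1}}$.
\end{Proposition}

\begin{proof}
After extending $\KK$, we may write $I=\langle f_1,\dots,f_m,f\rangle$ with $f_1,\dots,f_m$ a regular sequence. Let $P=\KK[X_1,\dots,X_m]$ act on $R$ through $X_i\mapsto f_i$, and put $r=\delta^{m-1}\ge m$. The Hilbert series of $R/\langle f_1,\dots,f_m\rangle$ is $(1+x+\cdots+x^{\delta-1})^m$. Hence each $R^{(k)}:=\bigoplus_{t\in\ZZ}R_{k+\delta t}$ is a free $P$-module of rank $r$. By the Cayley--Hamilton theorem for multiplication by $f$ on $R^{(0)}$, the ideal $L$ contains an element of bidegree $(0,r)$ that is monic in $W$.

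Let $k\le m(\delta-1)$. Modulo the monic equation, the elements of $L$ of first degree $k$ come from the kernel of the $P$-linear map
\[
\bigoplus_{i<r}(R_k\otimes_\KK P)\,W^i\longrightarrow R^{(k)},\qquad W\mapsto f .
\]
Its matrix has $r$ rows and entries of degree at most $(k+\delta i)/\delta\le2r$. So this kernel is generated in second degrees at most $r+(4r^2)^{2^m}\le2\delta^{m2^{m+1}}$.

Let $k>m(\delta-1)$. Then $fR_k\subseteq\sum_if_iR_k$. Using elements of $L$ of bidegree $(k,1)$, we can therefore remove $W$ from any element of $L$ of first degree $k$. What remains is an equation of the Rees algebra of the regular sequence $f_1,\dots,f_m$, and such equations are generated in second degree one.
\end{proof}

We now have all the ingredients of the main result.

\begin{Theorem}\label{thm:main}
For all $m,\delta\ge2$ we have $\Delta(m,\delta)\le2\delta^{m2^{m+1}}$. In the other direction, there are ideals $I=\langle T_1^\delta,\dots,T_m^\delta,f\rangle$, with $f$ of degree $\delta$ as in \eqref{eqn:f}, having the following properties.
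\begin{enumerate}[\upshape(a)]
\item Let $m\ge8$ and $n=\lfloor m/2\rfloor-4$. For every even $\delta\ge32\cdot3^nm$, there is such an ideal with
\[
\reltype(I)\ \ge\ \Big\lfloor\frac{\delta}{16\cdot3^nm}\Big\rfloor^{2^n}.
\]
\item Let $m\ge13$ and $n=\lfloor(m-13)/2\rfloor$. For every even $\delta\ge80\cdot3^nm$, there is such an ideal with
\[
\nu(L)\ \ge\ \frac1{3\delta^4}\Big\lfloor\frac{\delta}{40\cdot3^nm}\Big\rfloor^{2^n}.
\]
\item There is an absolute constant $c>0$ such that, for $\delta=10$ and every sufficiently large $m$, there is such an ideal with $\reltype(I)\ge2^{2^{cm}}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
The upper bound is Proposition \ref{prop:upper}. By Lemma \ref{lem:labels}(a), the construction of Section 2 can be carried out for any $a\times b$ matrix of linear forms in $s$ variables, with $\kappa=2$, $m=s+6$, and any even $\delta\ge8bs+4a$.

(a) Let $d=\lfloor\delta/(16\cdot3^nm)\rfloor\ge2$. Regard the matrix of Proposition \ref{prop:matrices}(a) as a matrix in $s=m-6\ge2n+2$ variables. Then $8bs+4a\le2\cdot3^nd\cdot8m\le\delta$, and Theorem \ref{thm:embed}(b) applies.

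(b) Argue in the same way with $d=\lfloor\delta/(40\cdot3^nm)\rfloor$ and Proposition \ref{prop:matrices}(b).

(c) By \cite[Theorem 2.6]{BS}, for each $r\ge1$ there is a homogeneous ideal in $O(r)$ variables, generated by $O(r)$ monomials and binomials of degree at most $5$, which has a minimal first syzygy of degree at least $3^{2^{r-1}}$. Lemma \ref{lem:linearize} converts its generators into a matrix $\varphi$ with $s,a,b=O(r)$ and $D(\varphi)\ge3^{2^{r-1}}-5$, each column of which involves at most two variables. By Lemma \ref{lem:labels}(b), the construction of Section 2 can be carried out with $\delta=10$ and any $m\ge3s+2b+a+4$. For large $m$, we may thus take $r$ at least a fixed positive multiple of $m$, and conclude by Theorem \ref{thm:embed}(b).
\end{proof}

\section{Applications to parameterizations}

From now on, $I=J+\langle f\rangle$ is one of the ideals constructed in Section 2, and the characteristic of $\KK$ does not divide $\delta$. We compare the relation type of $I$ with the invariants that control it in the monomial case. Recall that $\red_J(I)$ is the least $t$ with $I^{t+1}=JI^t$, and that the special fiber $\calF(I)$ is isomorphic to $\KK[T_1^\delta,\dots,T_m^\delta,f]$, the coordinate ring of the image of
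\[
\Phi=(T_1^\delta:\cdots:T_m^\delta:f):\PP^{m-1}\longrightarrow\PP^m .
\]

\begin{Proposition}\label{prop:birational}
The morphism $\Phi$ is birational onto a hypersurface of degree $\delta^{m-1}$, and $\red_J(I)=\reg(\calF(I))=\delta^{m-1}-1$.
\end{Proposition}

\begin{proof}
We may assume that $\KK$ is algebraically closed. The field $\KK(T_2/T_1,\dots,T_m/T_1)$ is Galois over the subfield generated by the $(T_i/T_1)^\delta$. The group acts by $T_i\mapsto\zeta_iT_i$, where $\zeta_i^\delta=1$ and $\zeta_1=1$. An automorphism fixing $f/T_1^\delta$ fixes every monomial of $f$, and in particular the $m$ monomials of $f''$. Their ratios include all $T_i/T_1$, so the automorphism is trivial. Hence $\Phi$ is birational, and its image has degree $\delta^{m-1}$. The equation of the image is monic in $W$ up to a scalar, because $\calF(I)$ is finite over $\KK[T_1^\delta,\dots,T_m^\delta]$. The last assertion follows.
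\end{proof}

For equi-generated monomial ideals, the implicit equation has the highest degree among the minimal equations, and $\calR(I)$ and $\calF(I)$ have the same Castelnuovo--Mumford regularity; see \cite[Section 4]{LS}. These two regularities are compared more generally in \cite{EU} and \cite{RTT}. We will use the standard relations $\reltype(I)-1\le\reg(\calR(I))=\reg(\Gr_I(R))$, for which we refer to \cite{Tr}. Theorem \ref{thm:main}(a) and Proposition \ref{prop:birational} show that both properties of the monomial case fail beyond any polynomial bound.

\begin{Corollary}\label{cor:implicit}
For every $k\ge1$, there is a birational parameterization $\Phi$ without base points such that
\[
\reltype(I)>(\red_J(I)+1)^k\qquad\text{and}\qquad\reg(\calR(I))\ge(\reg(\calF(I))+1)^k .
\]
For $k=1$, one may take $m=16$ and any sufficiently large even $\delta$ that is not divisible by the characteristic.
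\end{Corollary}

\begin{proof}
Choose $m$ with $2^{\lfloor m/2\rfloor-4}>k(m-1)$, and let $\delta$ grow. For $k=1$ and $m=16$, this inequality reads $16>15$.
\end{proof}

In particular, these Rees algebras are not almost Cohen--Macaulay, by \cite[Corollary 3.9]{HSV13}.

Next we turn to the multiplicity. In a Cohen--Macaulay local ring of dimension $m$, the regularity of $\Gr_I(R)$ is bounded by a polynomial in $\rme(I)$ whose degree is of the order of $(m-1)!$; see \cite{RTV} for the maximal ideal and \cite{Linh} for primary ideals. Our ideals have $\rme(I)=\delta^m$, since $J$ is a reduction of $I$, and localizing at $\frakm$ does not change $\Gr_I(R)$. So Theorem \ref{thm:main} gives the following.

\begin{Corollary}
Fix $m\ge8$. A bound of the form $\reg(\Gr_I(R))=O(\rme(I)^k)$, valid for all Artinian almost complete intersections in a regular local ring of dimension $m$ over $\KK$, requires $k\ge2^{\lfloor m/2\rfloor-4}/m$. Furthermore, there is an absolute constant $c'>0$ such that, in every sufficiently large dimension, some Artinian almost complete intersection satisfies $\reg(\Gr_I(R))\ge2^{\rme(I)^{c'}}$.
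\end{Corollary}

\begin{Remark}
The ideal $L$ is the bihomogeneous prime ideal of the graph of $\Phi$. This graph is a smooth subvariety of $\PP^{m-1}\times\PP^m$, isomorphic to $\PP^{m-1}$, and its multidegrees are $1,\delta,\dots,\delta^{m-1}$. Hence the degrees of the minimal equations of a smooth subvariety of a product of two projective spaces are not bounded by any polynomial in its dimension and multidegrees. In a single complex projective space, by contrast, the bound of Mumford and of Bertram, Ein and Lazarsfeld \cite{BEL} is linear in the degree.
\end{Remark}

\begin{Remark}
Theorem \ref{thm:main} does not determine the base of the double exponential. It places $\log_\delta\Delta(m,\delta)$, for large even $\delta$, between roughly $(\sqrt2)^{\,m}$ and $m2^m$. By Theorem \ref{thm:embed}, any better lower bound for the syzygies of linear matrices in $m-6$ variables carries over directly.
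\end{Remark}

\end{document}
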